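\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\ve{\varepsilon}
\def\cB{\mathcal B}
\def\cE{\mathcal E}
\def\cK{\mathcal K}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dist}{dist}

\title[Pinned and interstitial GL vortices]{Pinned and interstitial Ginzburg-Landau vortices in a domain with many small holes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the full magnetic Ginzburg-Landau functional in a domain with an $\ve$-periodic array of holes of radius $e^{-\gamma/\ve^2}$, in an applied field $\sigma/\ve^2$. Berlyand and Rybalko homogenized this problem under the constraint $|u|=1$. We remove the constraint and find the $\Gamma$-limit for every limiting value of $\lambda=\ve^2\log\kappa$ in $(0,\infty]$. For $\lambda>\gamma$ we describe minimizers hole by hole, and we locate, up to $O(\ve)$, the value of $\lambda$ above which there is no vortex outside the holes. Above this value, the conjecture that constrained and unconstrained minimizers have the same degrees on all holes is proved for generic radii. For identical holes it fails on a residual set of fields. The proofs combine a separation theorem for vortices with a comparison principle for the induced field.
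\end{abstract}

\maketitle

\section{Introduction}

Holes in a type-II superconductor trap vortices and so reduce the dissipation caused by their motion. A hole can carry several flux quanta, but only up to a saturation number \cite{MS}. Further vortices settle between the holes, where they are called interstitial. For a sample with a large array of holes, one would like to know how many quanta each hole carries, and when and where interstitial vortices appear.

In this work we address these questions for the two-dimensional Ginzburg-Landau (GL) model, in the critical scaling found by Berlyand and Rybalko \cite{BR}.

We begin with the related mathematical literature. In a homogeneous sample with field of order $\log\kappa$, the vortex density is given by an obstacle problem \cite{SS0,SS}. Oscillating pinning terms were homogenized in \cite{ASS}, and diluted inclusions near the first critical field were studied in \cite{DS}. Finitely many holes of fixed size were treated in \cite{AB}. In \cite{BR} the number of holes diverges and the order parameter is constrained to take values in $S^1$. The limiting vorticity is then constant between the boundaries of nested subdomains; see also \cite{IRVB}. Formal arguments in \cite{BR} suggest that, if $\log\kappa$ is much larger than the absolute value of the logarithm of the hole radius, the full model has no bulk vortices and the constraint is harmless. Berlyand, Golovaty, Iaroshenko and Rybalko \cite{BGIR} formulated this as the conjecture that $\mathbb C$-valued and $S^1$-valued minimizers have the same degrees on the holes. They proved it for a \emph{fixed} number of shrinking holes and fields outside a discrete set. We know of no earlier result for the full functional in the regime of \cite{BR}.

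Let $\Omega\subset\mathbb R^2$ be smooth, bounded and simply connected. Let $a_1,\dots,a_{n_\ve}$ be the points of $\ve\mathbb Z^2$ whose cells $\Pi_j=a_j+[-\ve/2,\ve/2]^2$ lie in $\Omega$. Set $\omega_j=B(a_j,\rho_j)$ and $\Omega_\ve=\Omega\setminus\bigcup\overline\omega_j$. With $\nabla_A=\nabla-iA$, we minimize
\begin{equation}\label{GL}
GL(u,A)=\frac12\int_{\Omega_\ve}\Bigl(|\nabla_Au|^2+\frac{\kappa^2}{2}(1-|u|^2)^2\Bigr)dx+\frac12\int_\Omega(\curl A-h_{ext})^2dx
\end{equation}
over $u\in H^1(\Omega_\ve;\mathbb C)$ and $A\in H^1(\Omega;\mathbb R^2)$. The scaling is
\begin{equation}\label{scales}
N=\ve^{-2},\qquad h_{ext}=\sigma N,\qquad \rho=e^{-\gamma N},\qquad \rho_j=\rho e^{t_j},\qquad \kappa=e^{\lambda N}.
\end{equation}
Here $\gamma>0$ is fixed, while $t_j\in[0,1]$ and $\lambda\in(0,\infty]$ may depend on $\ve$. The value $\lambda=\infty$ stands for the constraint $|u|=1$, and we then write $GL_\infty$. The problem solved in \cite{BR} has $\lambda=\infty$ and $t_j=0$; the conjecture concerns $\lambda\to\infty$. The main case is that of a constant $\sigma>0$, but we allow $\sigma\in C^1(\overline\Omega)$.

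Let $\beta_\infty(t)$ be the convex hull of the integers nearest to $t/\gamma$. For $\lambda<\infty$ let $\beta_\lambda(t)$ equal $\beta_\infty(t)$ if $|t|<\lambda/2$, equal $\beta_\infty(t)\pm[0,\infty)$ if $t=\pm\lambda/2$, and be empty otherwise. The homogenized problem is
\begin{equation}\label{P}
-\Delta w+w+2\pi D=\sigma,\quad D\in\beta_\lambda(w)\quad\text{in }\Omega,\qquad w=0\quad\text{on }\partial\Omega .
\end{equation}
Here $D$ is the vorticity density and $\sigma-w$ is the rescaled induced field. We denote the solution for $\lambda=\infty$ by $w_\infty$ and set
\[
\lambda_c=\lambda_c(\sigma)=2\max|w_\infty| .
\]

Our results can be outlined as follows. In the last three, $\lambda$ stays above some $\lambda_0>\gamma$, so the holes are much larger than the vortex cores.
\begin{itemize}
\item The functionals $\ve^4GL$ $\Gamma$-converge for every limiting value of $\lambda$ in $(0,\infty]$ (Theorem \ref{thm:gamma}). The limits interpolate between those of \cite{SS} and \cite{BR}.
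\item The degree $d_j$ of a minimizer on \emph{each} hole satisfies
\[
|w(a_j)-\gamma d_j|\le\gamma/2+C\ve .
\]
All interstitial vortices are simple, are separated by a power of $\ve$, and lie where $|w|\ge\lambda/2-C\ve$ (Theorem \ref{thm:main}). Even for $\lambda=\infty$ this strengthens the weak convergence proved in \cite{BR}.
\item There is no interstitial vortex if $\lambda>\lambda_c+C\ve$, and there is at least one if $\lambda<\lambda_c-C\ve$ (Theorem \ref{thm:threshold}). Thus the hypothesis $\log\kappa\gg|\log\rho|$ is replaced by a sharp one.
\item Above the threshold, the degrees of $\mathbb C$-valued and $S^1$-valued minimizers coincide on all holes, except for an exponentially small fraction of the choices of radii. For identical holes, coincidence fails infinitely often for a residual set of $\sigma$ (Theorem \ref{thm:degrees}).
\end{itemize}

The mechanism is the following. Raising the degree of a hole from $k$ to $k+1$ costs about $\pi(2k+1)\gamma N$, and creating an interstitial vortex costs about $\pi\lambda N$. Either move gains $2\pi wN$. Comparing cost and gain gives the graph $\beta_\lambda$. The difficulty is that one vortex has energy of order $N$ while the total energy is of order $N^2$, so $\Gamma$-convergence cannot detect it. We therefore first isolate the vortices by a local argument, and then use the maximum principle.

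The local argument relies on the clearing-out method going back to \cite{BBH} and on the lower bounds of \cite{J,S}. The use of minimality with respect to a single charge to separate charges is an idea of Lieb for Coulomb systems; see \cite{RS}. The genericity argument is a continuous version of the isolation lemma of \cite{MVV}.

\section{A priori bounds and separation of vortices}

Unless stated otherwise, $\lambda\ge\lambda_0>\gamma$, $\|\sigma\|_{C^1}\le\bar\sigma$, and $\ve$ is small. Positive constants $c,C$ depend only on $\Omega,\gamma,\lambda_0,\bar\sigma$. Note that $\kappa\rho\ge e^{cN}$.

\subsection{Bounds on the induced field}

Let $(u,A)$ be a minimizer in the Coulomb gauge on $\Omega$. Put
\[
f=|u|,\qquad h=\curl A,\qquad \psi=\sigma N-h,\qquad J=\operatorname{Im}(\bar u\nabla_Au),
\]
with $J=0$ in the holes. As usual \cite[Chapter 3]{SS}, $f\le1$, $J=\nabla^\perp\psi$ in $\Omega$, and $\psi=0$ on $\partial\Omega$. In particular $\psi$ is constant in each hole. We extend $\psi$ by zero and write $\bar\psi(x,s)$ for its mean over $\partial B(x,s)$. Comparison with the pair $(1,0)$ and elliptic regularity give
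\begin{equation}\label{apriori}
GL(u,A)\le CN^2,\qquad \|\psi\|_{H^1}+\|A\|_{H^2}+\|A\|_\infty\le CN .
\end{equation}

Let $\kappa<\infty$. Then $-\nabla_A^2u=\kappa^2u(1-f^2)$ in $\Omega_\ve$ and $\nu\cdot\nabla_Au=0$ on $\partial\Omega_\ve$. After dilation by $\kappa$, the boundary is uniformly smooth and the potential $A/\kappa$ is bounded in $W^{1,4}$ on unit discs. Local $W^{2,4}$ estimates give $|\nabla u|+|\nabla\psi|\le C\kappa$. Hence
\begin{equation}\label{pot}
\kappa^2\int_{B(x,1/\kappa)\cap\Omega_\ve}(1-f^2)^2\ge c\,(1-f(x))^4\qquad(x\in\overline\Omega_\ve).
\end{equation}
So the bad set $\cB=\{x\in\overline\Omega_\ve:\ f(x)\le1-1/N\}$ can be covered by $CN^6$ discs of radius $2/\kappa$.

\begin{lemma}\label{lem:insert}
We have $|\psi(a_j)|\le\gamma N/2+C$ for all $j$. If $\lambda<\infty$, then $|\psi|\le\lambda N/2+C$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $\theta$ be the polar angle about $x$ and let $q=\pm1$. Replacing $u$ by $ue^{iq\theta}$ changes the energy outside $B(x,s)$ by
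\[
\int_{\Omega_\ve\setminus B(x,s)}\bigl(q\nabla^\perp\psi\cdot\nabla\theta+\tfrac12f^2|\nabla\theta|^2\bigr)\le-2\pi q\,\bar\psi(x,s)+\pi\log(1/s)+C .
\]
Minimality with $x=a_j$ and $s=\rho_j$ gives the first bound. For the second take $x\in\overline\Omega_\ve$ and $s=1/\kappa$, and use $u(y)\kappa|y-x|e^{iq\theta}$ inside $B(x,s)$, where it has energy at most $C$. Finally, $|\psi(x)-\bar\psi(x,1/\kappa)|\le C$.
\end{proof}

\subsection{Local energy estimates}

In the rest of this section
\[
\lambda\le\Lambda:=\lambda_0+2\bar\sigma+2 .
\]
Larger $\lambda$ will be treated by monotonicity. Define
\[
F(x,r)=\int_{B(x,r)\cap\Omega_\ve}\Bigl(\frac12|\nabla u|^2+\frac{\kappa^2}4(1-f^2)^2\Bigr),\qquad m(x,r)=r\,\partial_rF(x,r).
\]
By \eqref{apriori}, $F\le CN^2$. Call $r\in[N^7/\kappa,N^{-7}]$ \emph{admissible} at $x$ if $\partial B(x,r)$ misses $\cB$. We measure sets of radii by $dr/r$. The radii in this interval that are not admissible have measure at most $C/N$. If an admissible circle lies in $\Omega_\ve$ and $u$ has degree $d$ on it, then
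\begin{equation}\label{circle}
m(x,r)\ge\pi(1-1/N)^2d^2 .
\end{equation}

\begin{lemma}\label{lem:fill}
Let $r$ be admissible at $x$. In (a) and (b) let $d$ be the degree of $u$ on $\partial B(x,r)$.
\begin{itemize}
\item[(a)] If $\overline B(x,r)\subset\Omega_\ve$, then $F\le\pi|d|\log(\kappa r)+Cm+CN^{-5}$.
\item[(b)] If $x=a_j$ and $r\ge100\rho$, then for every $k\in\mathbb Z$,
\[
F\le\pi k^2\log(r/\rho)+\pi|d-k|\log(\kappa r)+C(m+k^2)+CN^{-5}.
\]
\item[(c)] If $x\in\partial\Omega$, or if $x\in\partial\omega_j$ and $r\le\rho/2$, then $F\le Cm+CN^{-5}$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose we replace $u$ in $B(x,r)$ by a map of modulus at most one with the same trace and smaller $F$. By \eqref{apriori}, the terms of $GL$ containing $A$ change by at most $CN^2r\le CN^{-5}$. So it suffices to construct extensions with the stated energies. Take $x=0$, and $k=0$ in case (a).

Let $n=|d-k|$, and let $z_1,\dots,z_n$ be equally spaced on $|z|=r/4$, with polar angles $\theta_l$ about them. For $|z|\le r/2$ put
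\[
v=e^{ik\theta}\prod_{l=1}^n\min\{1,\kappa|z-z_l|\}\,e^{\pm i\theta_l},
\]
where the sign is that of $d-k$. The separate factors contribute at most $\pi k^2\log(r/\rho)+\pi n\log(\kappa r)+Cn$ to the energy. The cross terms contribute at most
\[
C|k|n+C\sum_{l\ne l'}\bigl(1+\log(r/|z_l-z_{l'}|)\bigr)\le C(n+|k|)^2 .
\]
On $|z|=r/2$ the map $v$ is unimodular, has degree $d$, and satisfies $|\nabla v|\le C(n+|k|)/r$.

Write the phases of $v$ on $|z|=r/2$ and of $u$ on $|z|=r$ as $d\theta$ plus periodic functions. After multiplying $v$ by a constant, these functions have the same mean. Interpolate them linearly in $|z|$, and use the modulus $1-(1-f(re^{i\theta}))(1-\kappa(r-|z|))_+$. This costs at most $Cm+C(n+|k|)^2$. By \eqref{circle}, $(n+|k|)^2\le C(m+k^2)$, which proves (a) and (b).

In case (c), $B(x,r)\cap\Omega_\ve$ is uniformly bi-Lipschitz to a half-disc, with the arc of $\partial B(x,r)$ going to the semicircle. Even reflection gives boundary data of degree zero, and the same construction applies with $d=k=0$.
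\end{proof}

\begin{lemma}\label{lem:decay}
\begin{itemize}
\item[(i)] $\dist(\cB,\partial\Omega)\ge N^{-C}$ and $\dist(\cB,\omega_j)\ge N^{-C}\rho$.
\item[(ii)] Let $x\in\cB$ and $R=\min\{N^{-7},\dist(x,\partial\Omega_\ve)\}$. The admissible radii below $R$ on which $u$ has degree zero have measure at most $C\log N$. Consequently
\[
F(x,r)-F(x,s)\ge\pi\log(r/s)-C\log N\qquad(1/\kappa\le s\le r\le R).
\]
\item[(iii)] Fix $\eta\in(0,\gamma)$. If $x=a_j$ or $\overline B(x,e^{-\eta N/2})\subset\Omega_\ve$, then $F(x,e^{-\eta N})\le CN/\eta$ for small $\ve$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $r$ is admissible and $B(x,r/2)$ meets $\cB$. Then $cN^{-4}\le F\le CN^2$ by \eqref{pot}. In case (c) of Lemma \ref{lem:fill}, and in case (a) with $d=0$, we can absorb the last term and obtain $r\partial_r\log F\ge c$. Such radii therefore have measure at most $C\log N$. Together with \eqref{circle}, this proves (ii).

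If a point of $\cB$ is at distance $s$ from $x\in\partial\omega_j$, the same argument gives
\[
\log(\rho/2)-\log\max\{2s,N^7/\kappa\}\le C\log N .
\]
Since $\kappa\rho\ge e^{cN}$, we get $s\ge N^{-C}\rho$. The outer boundary is treated in the same way, and (i) follows.

For (iii) we may assume $F(x,e^{-\eta N})\ge2$. For admissible $r\in[e^{-\eta N},e^{-\eta N/2}]$, Lemma \ref{lem:fill} with $k=0$ and \eqref{circle} give $F\le CN\sqrt m+Cm+1$. As $F\le CN^2$, this implies $m\ge cF^2/N^2$, that is, $-r\partial_r(1/F)\ge cN^{-2}$. Integration gives $1/F(x,e^{-\eta N})\ge c\eta/N$.
\end{proof}

\subsection{Separation}

We use the following lower bound \cite{S}, \cite[Chapter 4]{SS}. Let a compact set $X\subset B(x,r/4)$ be covered by finitely many discs with sum of radii $s$. Let $v\in C^1(B(x,r)\setminus X;S^1)$ have degree $d$ around $X$. Then, with an absolute constant $C$,
\begin{equation}\label{ball}
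\frac12\int_{B(x,r)\setminus X}|\nabla v|^2\ge\pi|d|\log\frac r{Cs}.
\end{equation}

\begin{proposition}\label{prop:sep}
There is a constant $C_0$ such that, for each $\eta\in(0,\gamma)$ and all sufficiently small $\ve$:
\begin{itemize}
\item[(A)] no disc $B(a_j,e^{-\eta N})$ meets $\cB$;
\item[(B)] if $x\in\cB$, then $\cB\cap B(x,e^{-\eta N})\subset B(x,N^{C_0}/\kappa)$, and $u$ has degree $\pm1$ around this set.
\end{itemize}
\end{proposition}

\begin{proof}
Take a sequence $\ve\to0$, with arbitrary admitted parameters and minimizers, and points $x=x_\ve$. These are hole centers in case (A) and points of $\cB$ in case (B). It suffices to prove the assertion along a subsequence. We may assume that $\lambda$ converges, and we use the same letter for its limit. In case (B) we use (A) with $\eta/8$, which gives $\overline B(x,e^{-\eta N/4})\subset\Omega_\ve$. In both cases $F(x,e^{-\eta N/2})\le CN/\eta$.

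\emph{Step 1: clusters.} Fix $\tau\in(\gamma,\lambda_0)$. Let $x_1,\dots,x_p$ be a maximal $e^{-\tau N}$-separated subset of $\cB\cap B(x,\frac12e^{-\eta N/2})$, with $x_1=x$ in case (B). By Lemma \ref{lem:decay}(i),(ii), the disjoint discs $B(x_i,\frac12e^{-\tau N})$ lie in $\Omega_\ve$ and each carries energy at least $cN$. So $p$ is bounded.

Put $x_0=x$. Along a subsequence, $p$ is constant and the limits
\[
\tau_{il}=-\lim N^{-1}\log|x_i-x_l|\in[\eta/2,\infty]
\]
exist. Let $T$ consist of these numbers and $\gamma$. Choose $t_0\in(\eta/2,\eta)\setminus T$ and discard the $x_i$ with $\tau_{0i}<t_0$.

For $t\in(t_0,\tau)\setminus T$, the relation $\tau_{il}>t$ is an equivalence relation. We call its classes the $t$-clusters. Here $x_0$ is included only in case (A), and only for $t<\gamma$. A circle of radius $e^{-tN}$ about a point of a cluster $K$ misses $\cB$ and the holes. The degree $d_K$ of $u$ on it is the same for nearby $t$. Hence $d_K$ is bounded by \eqref{circle}, and we may take it independent of $\ve$. By Lemma \ref{lem:decay}(ii),
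\begin{equation}\label{nonzero}
d_K\ne0\quad\text{for every cluster that does not contain a hole center.}
\end{equation}
For $t$ near $t_0$ there is just one cluster. Let $d$ be its degree.

By the energy bound we can choose an admissible $r$ with
\[
0\le\log r+t_0N\le N/\sqrt{\log N},\qquad m(x,r)=o(\log N).
\]
Set $S(t)=\sum_Kd_K^2$ for $t\in(t_0,\tau)\setminus T$. For $t\in(\tau,\lambda)$ set $S(t)=\sum_K|d_K|$, summed over the clusters that exist just before $\tau$. Apply \eqref{circle} on the disjoint annuli that surround the clusters between consecutive values in $T$. Apply \eqref{ball} to $u/f$ in the innermost discs, with $s=CN^6/\kappa$. This gives
\begin{equation}\label{tree}
\liminf\frac{F(x,r)}{\pi N}\ge\int_{t_0}^\lambda S(t)\,dt .
\end{equation}

\emph{Step 2: case (A).} Let $t_*$ minimize $S$ on $(t_0,\gamma)\setminus T$. Let $k$ be the degree of the $t_*$-cluster of $x_0$, and let $n$ be the sum of $|d_K|$ over the other $t_*$-clusters. Then $n\ge|d-k|$. Put $n'=1$ if the cluster of $x_0$ contains another point, and $n'=0$ otherwise.

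For $t<\gamma$ we have $S(t)\ge k^2+n$. For $t>\gamma$, additivity of the degree and \eqref{nonzero} give $S(t)\ge n+n'$. So \eqref{tree} and Lemma \ref{lem:fill}(b) yield
\begin{multline*}
(\gamma-t_0)k^2+(\lambda-t_0)n+(\lambda-\gamma)n'\le\int_{t_0}^\lambda S\,dt\\
\le\min_{k'\in\mathbb Z}\bigl\{(\gamma-t_0)k'^2+(\lambda-t_0)|d-k'|\bigr\}.
\end{multline*}
Taking $k'=k$ shows that equality holds throughout. Thus $n'=0$, $n=|d-k|$, the minimum is attained at $k$, and $S=k^2+n$ on $(t_0,\gamma)$. Letting $t\downarrow t_0$, we find $d^2=k^2+|d-k|$.

Suppose $d>k$. Comparison with $k'=k+1$ gives $(\gamma-t_0)(2k+1)\ge\lambda-t_0$, so $k\ge1$. But then $d^2-k^2>d-k$, a contradiction. The case $d<k$ is symmetric. Hence $n=n'=0$. By \eqref{nonzero}, no point $x_i$ with $i\ge1$ remains, which proves (A).

\emph{Step 3: case (B).} Now $S\ge|d|$ everywhere, while \eqref{tree} and Lemma \ref{lem:fill}(a) give $\int S\le(\lambda-t_0)|d|$. So $S=|d|$. Near $t_0$ this reads $d^2=|d|$, and $|d|=1$ by \eqref{nonzero}. Lemma \ref{lem:fill}(a) becomes
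\[
F(x,r)\le\pi\log(\kappa r)+o(\log N).
\]
Let $y\in\cB\cap B(x,e^{-\eta N})$ and $s=|x-y|\ge2/\kappa$. Apply Lemma \ref{lem:decay}(ii) in the disjoint sets $B(x,s/2)$, $B(y,s/2)$ and $B(x,r)\setminus B(x,2s)$. We obtain
\[
F(x,r)\ge\pi\log(\kappa r)+\pi\log(\kappa s)-C\log N .
\]
Hence $\kappa s\le N^{C_0}$, with $C_0$ independent of $\eta$ and of the sequence. Since $r\ge e^{-\eta N}$ was not used to cut through any cluster, the degree around $B(x,N^{C_0}/\kappa)$ equals $d$ once we apply this conclusion also with $\eta/2$ in place of $\eta$.
\end{proof}

Increase $C_0$ so that $C_0\ge8$, and put $\rho_b=2N^{C_0}/\kappa$. By the proposition, $\cB$ is covered by discs $B(b_i,\rho_b)$, with $b_i\in\cB$, on whose boundaries $u$ has degree $q_i=\pm1$. These are the \emph{interstitial vortices}. For every fixed $\eta>0$ and small $\ve$, all the points $a_j$ and $b_i$ are at distance at least $e^{-\eta N}$ from one another and from $\partial\Omega$. The degrees $d_j=\deg(u/f,\partial\omega_j)$ are well defined.

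\section{Homogenization by comparison}\label{sec:hom}

\subsection{The limit problem}

The graph $\beta_\lambda$ is maximal monotone and $0\in\beta_\lambda(0)$. By \cite{BS}, problem \eqref{P} has a unique solution, $w$ is nondecreasing in $\sigma$, and $|w|+2\pi|D|\le\|\sigma\|_\infty$. So $w$ is bounded in every $W^{2,p}$, $p<\infty$, and in $C^1(\overline\Omega)$. By uniqueness, $w=w_\infty$ if $\lambda\ge\lambda_c$. Also $\lambda_c\le2\bar\sigma$.

Write $D=D_h+D_b$, where $D_h$ is the point of $\beta_\infty(w)$ nearest to $D$. Then $\pm D_b>0$ only where $w=\pm\lambda/2$.

\subsection{The smoothed field}

In this subsection we assume that either $\lambda\le\Lambda$ or $\cB=\emptyset$. Enumerate the holes and the discs $B(b_i,\rho_b)$ together as \emph{cores} $B(y_l,s_l)$, with degrees $k_l$. Let $r$ satisfy
\begin{equation}\label{r}
\rho^{1/4}\le r\le N^{-2},\qquad |y_l-y_{l'}|\ge Nr\quad(l\ne l'),\qquad\dist(y_l,\partial\Omega)\ge Nr .
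\end{equation}
The constants below do not depend on $r$.

Outside the cores, the field $f^{-2}\nabla^\perp\psi+A$ is curl-free and has circulations $2\pi k_l$. Multiply it by $\nabla^\perp\phi$, where $\phi$ is Lipschitz, vanishes on $\partial\Omega$, and is constant on each core. Integration gives the London equation
\begin{equation}\label{london}
\int f^{-2}\nabla\psi\cdot\nabla\phi-\int_\Omega h\phi=-2\pi\sum_lk_l\phi(y_l),
\end{equation}
where the first integral is taken outside the cores.

\begin{lemma}\label{lem:london}
We have $\sum k_l^2\le CN$ and
\begin{equation}\label{log}
\bar\psi(y_l,s)=\bar\psi(y_l,s_l)+k_l\log(s/s_l)+O(1)\qquad(s_l\le s\le r).
\end{equation}
For every Lipschitz $\phi$ vanishing on $\partial\Omega$,
\begin{equation}\label{london2}
\Bigl|\int_\Omega(\nabla\psi\cdot\nabla\phi-h\phi)+2\pi\sum_lk_l\phi(y_l)\Bigr|\le CN^2\rho\|\nabla\phi\|_\infty .
\end{equation}
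\end{lemma}

\begin{proof}
Since $\|1-f^2\|_2\le CN/\kappa$, dropping $f^{-2}$ in \eqref{london} causes an error of at most $CN^2\kappa^{-1}\|\nabla\phi\|_\infty$. Take $\phi=\log_+(s/\max\{|y-y_l|,s_l\})$. Then $\|\phi\|_2\le Cs$ and $\kappa s_l\ge N^8$, and \eqref{log} follows.

With $s=r$ we have $\log(r/s_l)\ge cN$. The Cauchy-Schwarz inequality then gives $k_l^2\le CN^{-1}\int_{B(y_l,r)}|\nabla\psi|^2$ whenever $k_l\ne0$. Summing, we get $\sum k_l^2\le CN$. In particular there are at most $CN$ cores.

A general $\phi$ can be made equal to $\phi(y_l)$ on each core by a cut-off in $B(y_l,2s_l)$. This multiplies $\|\nabla\phi\|_\infty$ by at most $C$, and changes $\phi$ by at most $C\sqrt N\rho\|\nabla\phi\|_\infty$ in $H^1$. This proves \eqref{london2}.
\end{proof}

Let $\chi_x=(\pi r^2)^{-1}\mathbf 1_{B(x,r)}$ and $[\psi](x)=\int\psi\chi_x$. Define $\Psi\in H^1_0(\Omega)$ by
\[
-\Delta\Psi+\Psi=\sigma N-2\pi\sum_lk_l\chi_{y_l}.
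\]
As in the corrector ansatz of \cite{BR}, the purpose is to remove the logarithmic peaks of the field. Let $G$ be the Dirichlet Green function of $-\Delta+1$ in $\Omega$. It satisfies $0\le G\le C(1+|\log|y-z||)$ and $|\nabla G|\le C/|y-z|$. For $B(x,r)\subset\Omega$, the potential $g_x=\int G(\cdot,z)\chi_x(z)\,dz$ therefore satisfies
\[
0\le g_x\le C\log(1/r),\qquad|\nabla g_x(y)|\le C/(r+|x-y|).
\]

\begin{lemma}\label{lem:Psi}
If $y\in B(x,r)\subset\Omega$, then $|\Psi(y)-[\psi](x)|\le C\sqrt N$. Moreover,
\begin{align}
|\Psi-d_j\log(r/\rho_j)|&\le\gamma N/2+C\sqrt N&&\text{in }B(a_j,r),\label{hole}\\
q_i\Psi&\ge\lambda N/2-\log(1/r)-C\sqrt N&&\text{in }B(b_i,r).\label{bulk}
\end{align}
\end{lemma}

\begin{proof}
Use $g_x$ as a test function in \eqref{london2} and in the equation for $\Psi$. Together with the gradient bounds, this shows that both $|[\psi](x)-[\Psi](x)|$ and the oscillation of $\Psi$ on $B(x,r)$ are at most
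\[
C+C\sum_l\frac{|k_l|\,r}{r+|x-y_l|}.
\]
At most one $y_l$ lies within $Nr/2$ of $x$. Since $|k_l|\le C\sqrt N$ and $\sum|k_l|\le CN$, the sum is at most $C\sqrt N$.

By Lemma \ref{lem:insert}, $\psi=O(N)$ on the cores. Averaging \eqref{log} thus gives
\[
[\psi](y_l)=\bar\psi(y_l,s_l)+k_l\log(r/s_l)+O(\sqrt N).
\]
Now \eqref{hole} and \eqref{bulk} follow from Lemma \ref{lem:insert} and $\log(1/\rho_b)=\lambda N-O(\log N)$.
\end{proof}

\begin{lemma}\label{lem:comp}
Let $\vartheta=\sqrt N+\log(1/r)$. If $\lambda\le\Lambda$, then $\|\Psi-Nw\|_\infty\le C\vartheta$, and
\begin{equation}\label{rough}
|w(a_j)-\gamma d_j|\le\frac\gamma2+\frac{C\vartheta}N,\qquad q_iw(b_i)\ge\frac\lambda2-\frac{C\vartheta}N .
\end{equation}
If $\cB=\emptyset$, then for any $\lambda$ the same conclusions hold with $w_\infty$ in place of $w$.
\end{lemma}

\begin{proof}
Let $D_j$ be the mean of $D_h$ over $\Pi_j$. Outside the cells $|w|\le C\ve$, so $D_h=0$ there. Let $P$ be the Green potential of $2\pi(\sum D_j\chi_{a_j}-ND_h)$, that is,
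\[
P(y)=2\pi N\sum_j\int_{\Pi_j}D_h(z)\bigl(g_{a_j}(y)-G(y,z)\bigr)dz .
\]
A cell with $|y-a_j|\ge2\ve$ contributes at most $C\ve/|y-a_j|$. Each of the boundedly many other cells contributes at most $C\log(1/r)$. Hence $|P|\le C\vartheta$.

The function $Z=\Psi-Nw+P\in H^1_0(\Omega)$ solves
\[
-\Delta Z+Z=2\pi\Bigl(\sum_j(D_j-d_j)\chi_{a_j}-\sum_iq_i\chi_{b_i}+ND_b\Bigr).
\]
The right side can be positive at $y$ only in the following three cases.

\emph{(1) $y\in B(a_j,r)$ and $d_j<D_j$.} Let $k=\lceil D_j\rceil$. Then $|k|\le C$ and $d_j\le k-1<D_j$. So $D_h>k-1$ somewhere in $\Pi_j$, and there $w\ge(k-\frac12)\gamma$. By \eqref{hole} and the Lipschitz bound on $w$,
\[
\Psi(y)\le(k-\tfrac12)\gamma N+C\vartheta\le Nw(y)+C\vartheta .
\]

\emph{(2) $y\in B(b_i,r)$ and $q_i=-1$.} By \eqref{bulk}, $\Psi(y)\le-\lambda N/2+C\vartheta\le Nw(y)+C\vartheta$.

\emph{(3) $D_b(y)>0$.} Then $w(y)=\lambda/2$, so $B(y,r)\subset\Omega$. Lemmas \ref{lem:insert} and \ref{lem:Psi} give $\Psi(y)\le Nw(y)+C\vartheta$.

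Thus $Z\le C\vartheta$ wherever the right side is positive. Testing with $(Z-C\vartheta)_+$ gives $Z\le C\vartheta$ in $\Omega$. The lower bound is symmetric. Next, \eqref{hole} shows that $|d_j|\le C$, and \eqref{rough} follows from \eqref{hole} and \eqref{bulk}.

If $\cB=\emptyset$, run the same proof with the solution of \eqref{P} for $\lambda=\infty$. Cases (2) and (3) then do not occur.
\end{proof}

\subsection{Homogenization theorem}

For $u=fv$ with $|v|=1$ we have the identity
\begin{equation}\label{split}
GL(u,A)=GL_\infty(v,A)+\int_{\Omega_\ve}\Bigl(\frac12|\nabla f|^2-\frac12(1-f^2)|\nabla_Av|^2+\frac{\kappa^2}4(1-f^2)^2\Bigr).
\end{equation}
Minimizing the last two terms pointwise in $1-f^2$ gives
\begin{equation}\label{split2}
GL(u,A)\ge GL_\infty(v,A)-\frac1{4\kappa^2}\int_{\Omega_\ve}|\nabla_Av|^4 .
\end{equation}
For a minimizer with $\cB=\emptyset$ we have $|\nabla_Av|=f^{-2}|\nabla\psi|$, and Lemma \ref{lem:meyers} of the Appendix gives
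\begin{equation}\label{L4}
\int_{\Omega_\ve}|\nabla_Av|^4\le CN^4\rho^{-2}.
\end{equation}
We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\gamma<\lambda_0\le\lambda\le\infty$ and $\|\sigma\|_{C^1}\le\bar\sigma$, and let $(w,D)$ solve \eqref{P}. There are $C$ and $\ve_0$, depending only on $\Omega,\gamma,\lambda_0,\bar\sigma$, such that every minimizer of \eqref{GL} with $\ve<\ve_0$ has the following properties.
\begin{itemize}
\item[(i)] $|u|>1-\ve^2$ outside at most $C\ve^{-2}$ discs $B(b_i,\rho_b)$, with $\rho_b\le\ve^{-C}/\kappa$, around which $u$ has degree $q_i=\pm1$. The $b_i$ are at distance at least $\ve^C$ from one another and from $\partial\Omega_\ve$.
\item[(ii)] For all $j$ and $i$,
\[
|w(a_j)-\gamma d_j|\le\gamma/2+C\ve,\qquad q_iw(b_i)\ge\lambda/2-C\ve .
\]
\item[(iii)] $\|\ve^2\psi-w\|_{L^2}\le C\ve$, and for all $\phi\in C^2_c(\Omega)$,
\[
\Bigl|\ve^2\sum_jd_j\phi(a_j)+\ve^2\sum_iq_i\phi(b_i)-\int_\Omega D\phi\Bigr|\le C\ve\|\phi\|_{C^2}.
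\]
\end{itemize}
\end{theorem}

\begin{proof}
\emph{Step 1: $\lambda\le\Lambda$.} By Proposition \ref{prop:sep}, condition \eqref{r} holds with $r=e^{-\eta N}$ for any small fixed $\eta$. Choose $\eta$ so that the errors $C\vartheta/N$ in \eqref{rough} are below $(\lambda_0-\gamma)/8$.

Consider a vortex $b_i$, say with $q_i=1$. By \eqref{rough}, the disc $B(b_i,1/N)$ lies in $\Omega$, and every core centered in it has degree at least one. Suppose that another center lies at distance $s<1/N$ from $b_i$. Apply \eqref{london2} with $\phi=\log_+(N^{-1}/\max\{|y-b_i|,r\})$. This gives
\[
\bar\psi(b_i,1/N)-\bar\psi(b_i,r)\ge\log\frac1{Nr}+\log\frac1{Ns}-C .
\]
By \eqref{log} and Lemma \ref{lem:insert}, $\bar\psi(b_i,r)\ge-\lambda N/2+\log(r/\rho_b)-C$. Hence
\[
\lambda N/2+C\ge\bar\psi(b_i,1/N)\ge\lambda N/2+\log(1/s)-C\log N,
\]
so $s\ge N^{-C}$. This proves (i).

Now \eqref{r} holds with $r=N^{-C}$, for which $\vartheta\le C\sqrt N$. A second application of Lemma \ref{lem:comp} gives (ii). It also gives $|[\psi]-Nw|\le C\sqrt N$ at distance more than $r$ from $\partial\Omega$. The $L^2$ norm of $\psi-[\psi]$ is at most $CrN$, and so are the norms of $\psi$ and $Nw$ on the remaining boundary strip. This proves the first part of (iii). The second part follows from \eqref{london2}.

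\emph{Step 2: $\lambda>\Lambda$.} Here $w=w_\infty$, and it suffices to show that $\cB=\emptyset$. Indeed, Lemma \ref{lem:comp} then applies with $r=N^{-2}$, and we conclude as above.

For $\lambda=\infty$ there is nothing to show. Otherwise let $M_\lambda$ denote the minimal energy, and put $\lambda'=\Lambda-1$ and $\kappa'=e^{\lambda'N}$. Since $|w|\le\bar\sigma<\lambda'/2-1/2$, Step 1 shows that minimizers for $\lambda'$ have empty bad set. By \eqref{split2} and \eqref{L4}, $M_{\lambda'}\ge M_\infty-e^{-cN}$. A minimizer for $\lambda$ therefore satisfies
\[
\frac{\kappa^2-\kappa'^2}4\int_{\Omega_\ve}(1-f^2)^2\le M_\lambda-M_{\lambda'}\le M_\infty-M_{\lambda'}\le e^{-cN}.
\]
As $\kappa'^2\le\kappa^2/2$, inequality \eqref{pot} gives $\cB=\emptyset$.
\end{proof}

\begin{remark}\label{rem:local}
Fix $\sigma$ and $\lambda$. By (ii) and the continuity of $w$, each $x\in\overline\Omega$ has a neighborhood in which $d_j\in\beta_\infty(w(x))$ for small $\ve$. If $\sigma\ge0$, then $w\ge0$, so all $d_j\ge0$ and all $q_i=1$.
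\end{remark}

\section{The $\Gamma$-limit for all values of $\lambda$}

Let $W_\lambda$ be the even convex function with $W_\lambda(0)=0$ and slope $\pi\min\{(2k+1)\gamma,\lambda\}$ on $(k,k+1)$, $k=0,1,\dots$. Thus $W_\infty$ is the function $\pi\gamma\Phi$ of \cite{BR}, and $W_\lambda(s)=\pi\lambda|s|$ for $\lambda\le\gamma$. For a finite measure $D\in H^{-1}(\Omega)$ set
\[
E_{\sigma,\lambda}(D)=\frac12\|\sigma-2\pi D\|_{H^{-1}}^2+\int_\Omega W_\lambda(D).
\]
The $H^{-1}$ norm is dual to the full $H^1$ norm on $H^1_0$, and the singular part $D^s$ contributes $\pi\lambda|D^s|(\Omega)$. On the rest of $H^{-1}$ we set $E_{\sigma,\lambda}=+\infty$.

This functional is strongly convex and lower semicontinuous on $H^{-1}$. The inclusion $D\in\beta_\lambda(w)$ is equivalent to $2\pi w\in\partial W_\lambda(D)$. So the minimizer of $E_{\sigma,\lambda}$ is the function $D$ in \eqref{P}.

In this section we indicate the applied field by a subscript on $GL$. We consider pairs with $|u|\le1$, and their vorticity
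\[
\mu(u,A)=\frac{\ve^2}{2\pi}\curl(J+A).
\]
It is bounded in $H^{-1}$ whenever $\ve^4GL$ is bounded. For minimizers, $2\pi\mu=\sigma+(\Delta-1)\ve^2\psi$.

\begin{lemma}\label{lem:min}
Let $\sigma\in C^1(\overline\Omega)$ and $\lambda\to\bar\lambda\in(\gamma,\infty]$. Then $\ve^4\min GL_\sigma\to\min E_{\sigma,\bar\lambda}$, and the vorticities of minimizers converge weakly in $H^{-1}$ to the minimizer of $E_{\sigma,\bar\lambda}$.
\end{lemma}

\begin{proof}
By compactness and uniqueness, the solution $w$ of \eqref{P} converges to the solution for $\bar\lambda$. So the second assertion follows from Theorem \ref{thm:main}(iii).

The function $t\mapsto\ve^4\min GL_{t\sigma}$ vanishes at $0$, and it is concave up to a quadratic term. At points of differentiability its derivative is $\int\sigma\ve^2\psi^t$, where $\psi^t$ belongs to a minimizer for $t\sigma$. In the same way, $\min E_{t\sigma,\bar\lambda}$ vanishes at $0$ and has derivative $\int\sigma w^t$. Integrate over $[0,1]$, using Theorem \ref{thm:main}(iii) and dominated convergence.
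\end{proof}

\begin{theorem}\label{thm:gamma}
Let $\sigma>0$ be constant and let $\lambda\to\bar\lambda\in(0,\infty]$. Then $\ve^4GL_\sigma$ $\Gamma$-converges to $E_{\sigma,\bar\lambda}$ with respect to weak $H^{-1}$ convergence of $\mu(u,A)$. In particular, the vorticities of minimizers converge to the solution $D$ of \eqref{P} for $\bar\lambda$.
\end{theorem}

\begin{proof}
Write $E=E_{\sigma,\bar\lambda}$, and first let $\bar\lambda>\gamma$. For $\phi\in C_c^\infty(\Omega)$ put
\[
\sigma'=\sigma+\phi-\Delta\phi,\qquad A'=A-N\nabla^\perp\phi,\qquad c_\phi=\int\sigma\phi+\tfrac12\|\phi\|_{H^1}^2 .
\]
Expanding the squares gives
\begin{align*}
\ve^4GL_{\sigma'}(u,A')&=\ve^4GL_\sigma(u,A)-2\pi\langle\mu(u,A),\phi\rangle+c_\phi+o(1),\\
E_{\sigma',\bar\lambda}(D)&=E(D)-2\pi\langle D,\phi\rangle+c_\phi ,
\end{align*}
and $\mu(u,A')-\mu(u,A)\to0$ in $H^{-1}$. The errors involve only $1-|u|^2\mathbf 1_{\Omega_\ve}$, which tends to zero in $L^2$ if either of the two rescaled energies is bounded.

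\emph{Lower bound.} If $\mu(u,A)\rightharpoonup D$, then Lemma \ref{lem:min} for $\sigma'$ gives
\[
\liminf\ve^4GL_\sigma(u,A)\ge2\pi\langle D,\phi\rangle+\min\bigl(E-2\pi\langle\cdot,\phi\rangle\bigr).
\]
The right side is continuous in $\phi\in H^1_0$. By the Fenchel-Moreau theorem its supremum is $E(D)$.

\emph{Upper bound.} Let $D_\phi$ minimize $E-2\pi\langle\cdot,\phi\rangle$. For $\phi\in C_c^\infty$, the minimizers $(u,A')$ of $GL_{\sigma'}$ give a recovery sequence $(u,A)$ for $D_\phi$. By strong convexity, $D_\phi$ and $E(D_\phi)$ depend continuously on $\phi\in H^1_0$. Any $D$ with $E(D)<\infty$ is the limit, in norm and in energy, of its proximal approximations. These lie in the domain of $\partial E$, so they have the form $D_\phi$. A diagonal argument completes this case.

Now let $\bar\lambda\le\gamma$. Enlarging the holes to radius $e^{-\gamma'N}$, with $\gamma'<\bar\lambda$, does not increase the energy. It changes $\ve^2J$ by $o(1)$ in $L^1$. The density $W$ for the pair $(\gamma',\bar\lambda)$ is at least $\pi\gamma'|s|$. The lower bound follows from the first case as $\gamma'\uparrow\bar\lambda$.

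For the upper bound we use \cite[Theorem 7.1]{SS}. In our normalization it provides, for each finite measure $D\in H^{-1}$, pairs on the unperforated domain with $\mu\to D$ in distributions and
\[
\limsup\ve^4GL_\sigma\le\tfrac12\|\sigma-2\pi D\|_{H^{-1}}^2+\pi\bar\lambda|D|(\Omega)=E(D).
\]
Truncate $|u|$ at one and restrict to $\Omega_\ve$. Neither operation increases the energy or changes the limit of $\mu$.
\end{proof}

\section{Onset of interstitial vortices. Saturation of holes}

\begin{theorem}\label{thm:threshold}
Under the assumptions of Theorem \ref{thm:main}, the following hold for every minimizer and small $\ve$.
\begin{itemize}
\item[(i)] If $\lambda>\lambda_c+C\ve$, then $|u|>1-\ve^2$ in $\overline\Omega_\ve$, and $w=w_\infty$.
\item[(ii)] If $\lambda<\lambda_c-C\ve$, there is an interstitial vortex.
\item[(iii)] If $\sigma$ and $\lambda<\lambda_c$ are fixed, there are at least $c'\ve^{-2}$ interstitial vortices, where $c'>0$ depends also on $\sigma$ and $\lambda$.
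\end{itemize}
\end{theorem}

\begin{proof}
In case (i), $w=w_\infty$ and $|w|\le\lambda_c/2$. So Theorem \ref{thm:main}(ii) excludes any $b_i$.

For (ii), suppose that $\cB=\emptyset$ and $\lambda<\lambda_c$. Apply Lemma \ref{lem:comp} with $w_\infty$ and $r=N^{-2}$, at a maximum point of $|w_\infty|$. With Lemmas \ref{lem:insert} and \ref{lem:Psi} it gives $\lambda_c/2\le\lambda/2+C\ve$.

If (iii) fails, then $\ve^2\sum d_j\delta_{a_j}\rightharpoonup D$ along a sequence. Remark \ref{rem:local} then gives $D\in\beta_\infty(w)$ almost everywhere. Hence $w=w_\infty$, which contradicts $|w|\le\lambda/2<\lambda_c/2$.
\end{proof}

\begin{remark}
Fix a constant $\sigma>0$ and a finite $\lambda>\gamma$ such that $\lambda/\gamma$ is not an odd integer. Let $k_*$ be the integer nearest to $\lambda/(2\gamma)$. For small $\ve$, no hole has degree above $k_*$, and every hole near the set $\{w=\lambda/2\}$ has degree exactly $k_*$. Thus $k_*$ is the saturation number. Since $\Delta w=0$ almost everywhere on this set, the limiting density of interstitial vortices is $(\sigma-\lambda/2)/(2\pi)-k_*$ there, and zero elsewhere.
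\end{remark}

\section{Degrees of $\mathbb C$-valued and $S^1$-valued minimizers}

In this section $\sigma\in(0,\bar\sigma]$ is constant and
\begin{equation}\label{sub}
\max\{\gamma,\lambda_c(\bar\sigma)\}<\lambda_0\le\lambda<\infty .
\end{equation}
In the regime $\lambda\to\infty$ of the conjecture, this allows any $\bar\sigma$. By Theorems \ref{thm:main} and \ref{thm:threshold}, $\cB=\emptyset$. The degree tuples of minimizers of $GL$ and of $GL_\infty$ lie in $\cK=\{0,\dots,K\}^{n_\ve}$, for some $K\le C$. Put $\delta=(\kappa\rho)^{-2}\le e^{-cN}$.

\subsection{The first correction to the energy}

Let $V$ be the space of functions in $H^1_0(\Omega)$ that are constant on each hole. For $d\in\cK$ let $\cE(d)$ be the minimum of $GL_\infty$ among pairs with degrees $d$. As in \cite{AB,BR}, $\cE(d)=\frac12\|\psi_d\|_{H^1}^2$, where $\psi_d\in V$ solves
\begin{equation}\label{psid}
\int_\Omega(\nabla\psi_d\cdot\nabla\phi+\psi_d\phi)=\sigma N\int_\Omega\phi-2\pi\sum_jd_j\phi(a_j)\qquad(\phi\in V).
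\end{equation}
The minimizing pair $(v,A)$ satisfies $|\nabla_Av|=|\nabla\psi_d|$. Define
\[
\cE_\kappa(d)=\cE(d)-\frac\pi{4\kappa^2}\sum_j\frac{d_j^4}{\rho_j^2}.
\]

\begin{proposition}\label{prop:corr}
If $d$ is the degree tuple of a minimizer of $GL$, then
\[
\cE_\kappa(d)-e^{-cN}\delta\le\min GL\le\min_\cK\cE_\kappa+e^{-cN}\delta .
\]
\end{proposition}

\begin{proof}
Write the minimizer as $u=fv$. Since $GL(u,A)\le GL_\infty(v,A)$, formulas \eqref{split} and \eqref{L4} give
\[
\kappa^2\int(1-f^2)^2\le4\kappa^{-2}\int|\nabla_Av|^4\le CN^4\delta .
\]
By \eqref{pot}, $\|1-f\|_\infty\le e^{-cN}$. Subtracting \eqref{psid} from \eqref{london} then gives $\|\psi-\psi_d\|_{H^1}\le e^{-cN}$.

By Lemmas \ref{lem:meyers} and \ref{lem:near}, both $\nabla\psi$ and $\nabla\psi_d$ are at most $N^C\rho^{-2/3}$ in $L^6$. Interpolation yields $\|\nabla(\psi-\psi_d)\|_4\le e^{-cN}\rho^{-1/2}$. So, by Lemma \ref{lem:near},
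\[
\int_{\Omega_\ve}|\nabla_Av|^4=\pi\sum_jd_j^4\rho_j^{-2}+O(e^{-cN}\rho^{-2}).
\]
The first inequality now follows from \eqref{split2}.

For the second, take any $d\in\cK$ and its minimizing pair $(v,A)$. Use \eqref{split} with
\[
f^2=1-Y/\kappa^2,\qquad Y(y)=\sum_jd_j^2\bigl(|y-a_j|^{-2}-16N\bigr)_+ .
\]
By Lemma \ref{lem:near}, the integrals of $Y^2$ and of $Y|\nabla\psi_d|^2$ over $\Omega_\ve$ both equal $\pi\sum d_j^4\rho_j^{-2}+O(N^C/\rho)$. Also $\int|\nabla f|^2\le CN\delta^2$. Hence $GL(fv,A)\le\cE_\kappa(d)+e^{-cN}\delta$.
\end{proof}

\subsection{Coincidence and its failure}

Let $\xi\in H^1_0(\Omega)$ solve $-\Delta\xi+\xi=1$. The first critical value of \cite{BR} is $\sigma_{{\rm cr}1}=\gamma/(2\max\xi)$, and $\lambda_c(\sigma_{{\rm cr}1})=\gamma$.

\begin{theorem}\label{thm:degrees}
Assume \eqref{sub}, and let $\ve$ be small.
\begin{itemize}
\item[(i)] Minimizers of $GL$ and $GL_\infty$ have the same degree on every hole for which $\dist(w_\infty(a_j)/\gamma,\mathbb Z+\frac12)>C\ve$.
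\item[(ii)] Fix $\sigma$ and $s\in(0,1]$. Exclude a suitable set of parameters $(t_j)\in[0,s]^{n_\ve}$, of relative measure at most $C\ve^{-4}\delta/s$. For all remaining parameters, all minimizers of $GL$ and of $GL_\infty$ have one and the same degree tuple.
\item[(iii)] Let all $t_j=0$ and $\bar\sigma>\sigma_{{\rm cr}1}$. Fix a sequence $(\ve_n,\lambda_n)$ satisfying \eqref{sub}, with $\ve_n\to0$. There is a residual set of $\sigma\in(\sigma_{{\rm cr}1},\bar\sigma)$ such that, for infinitely many $n$, no minimizer of $GL$ has the degree tuple of a minimizer of $GL_\infty$.
\end{itemize}
\end{theorem}

For example, with $s=(\kappa\rho)^{-1}$ in (ii), both the relative change of the radii and the exceptional fraction are exponentially small.

\begin{proof}
Part (i) is Theorem \ref{thm:main}(ii), applied to both functionals.

(ii) By Proposition \ref{prop:corr}, the tuple of any minimizer of $GL$ satisfies
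\begin{equation}\label{near}
\cE(d)\le\min_\cK\cE+C_1N\delta
\end{equation}
for a constant $C_1$. So does the tuple of any minimizer of $GL_\infty$. Hadamard's formula for the variation of a domain, applied to \eqref{psid}, and Lemma \ref{lem:near} give
\[
\frac{\partial\cE(d)}{\partial t_j}=-\frac{\rho_j}2\int_{\partial\omega_j}|\nabla\psi_d|^2=-\pi d_j^2+O(N^C\rho).
\]
Let $m_{j,k}=\min\{\cE(d):d\in\cK,\ d_j=k\}$. For $0\le k<k'\le K$, the function $m_{j,k}-m_{j,k'}$ increases in $t_j$ with slope at least one. By Fubini's theorem, the inequality
\[
|m_{j,k}-m_{j,k'}|\le C_1N\delta
\]
holds on a set of relative measure at most $2C_1N\delta/s$. Exclude these sets for all $j,k,k'$; there are at most $CN$ of them. If two distinct tuples satisfied \eqref{near}, this inequality would hold for an index $j$ at which they differ. So only one tuple satisfies \eqref{near}.

(iii) Let $\sigma_{{\rm cr}1}<\sigma'<\sigma''<\bar\sigma$. Let $(w',D')$ and $(w'',D'')$ be the corresponding solutions of \eqref{P} for $\lambda=\infty$. We claim that $0\le D'\le D''$ and $D'\not\equiv D''$.

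We know that $0\le w'\le w''$. Where $w'<w''$, monotonicity of $\beta_\infty$ gives $D'\le D''$. Almost everywhere on $\{w'=w''\}$ we have $2\pi(D''-D')=\sigma''-\sigma'>0$. If $D'\equiv D''$, then $w''-w'=(\sigma''-\sigma')\xi>0$ in $\Omega$. Since $\max w'\ge\gamma/2$, the open set $\{w'<\gamma/2<w''\}$ is then nonempty. On it $D'=0$ and $D''\ge1$, a contradiction. This proves the claim.

Let $\Phi_4$ be the piecewise linear interpolation of $k^4$ at the integers. It is affine on each interval $\beta_\infty(t)$. By Remark \ref{rem:local}, Theorem \ref{thm:main}(iii) and a partition of unity, minimizers of $GL_\infty$ at a fixed $\sigma$ satisfy
\[
\ve^2\sum_jd_j^4\to\int_\Omega\Phi_4(D).
\]
Let $Q(\sigma)$ be the largest value of $\sum d_j^4$ among minimizers of $\cE$. By the claim, $Q(\sigma')<Q(\sigma'')$ for all small $\ve$.

Fix such an $\ve$. The finitely many functions $\cE(d)-\cE(0)$ are affine in $\sigma$. So finitely many points, including the endpoints, divide $[\sigma',\sigma'']$ into open intervals on which the set of minimizing tuples is constant. A tuple that is minimizing on such an interval is also minimizing at its endpoints. As $Q$ is not constant, there are a dividing point $\sigma_*$ and an adjacent interval on which $Q\le Q(\sigma_*)-1$.

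Let $d^*$ be a minimizer at $\sigma_*$ with $\sum(d_j^*)^4=Q(\sigma_*)$. On an open subinterval next to $\sigma_*$ we have $\cE(d^*)\le\min\cE+\delta/2$. There every minimizer $d$ of $\cE$ satisfies
\[
\cE_\kappa(d)\ge\cE_\kappa(d^*)+(\pi/4-1/2)\delta .
\]
By Proposition \ref{prop:corr}, $d$ is not the tuple of a minimizer of $GL$.

Let $U_n$ be the interior of the set of $\sigma$ for which this failure occurs at $(\ve_n,\lambda_n)$. We have shown that $U_n$ meets any given subinterval of $(\sigma_{{\rm cr}1},\bar\sigma)$ for all large $n$. So $\bigcup_{n\ge n_0}U_n$ is open and dense for each $n_0$. The intersection of these sets is the required residual set.
\end{proof}

\begin{remark}
For identical holes, we do not know whether the tuples coincide for Lebesgue almost every $\sigma$. We have also not decided whether interstitial vortices occur in the window $|\lambda-\lambda_c|\le C\ve$. When the limit of $\lambda$ is at most $\gamma$, we obtain the $\Gamma$-limit but no description of individual vortices.
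\end{remark}

\section{Appendix}

We collect here the two linear estimates used above.

\begin{lemma}\label{lem:meyers}
If $\cB=\emptyset$, then $\|\nabla\psi\|_{L^p(\Omega)}\le CN\rho^{2/p-1}$ for $p=4,6$.
\end{lemma}

\begin{proof}
By \eqref{london}, $-\operatorname{div}(f^{-2}\nabla\psi)=h$ in $\Omega_\ve$. Here $|f^{-2}-1|\le3/N$, and $\psi$ is constant on each boundary component. Cover $\Omega_\ve$ by discs $B$ of radius comparable to $\rho$ whose doubles have bounded overlap. Choose them so that each double either lies in $\Omega_\ve$, or is centered on the boundary and has radius at most $\rho/2$. The $W^{1,p}$ estimate for small bounded perturbations of the Laplacian \cite{M}, rescaled by $\rho$, gives
\[
\|\nabla\psi\|_{L^p(B\cap\Omega)}\le C\rho^{2/p-1}\bigl(\|\nabla\psi\|_{L^2(2B\cap\Omega)}+\rho\|h\|_{L^2(2B\cap\Omega)}\bigr).
\]
Sum the $p$-th powers and use \eqref{apriori}.
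\end{proof}

\begin{lemma}\label{lem:near}
Uniformly in $d\in\cK$ and $y\in\Omega_\ve$,
\[
\nabla\psi_d(y)=\sum_jd_j\frac{y-a_j}{|y-a_j|^2}\mathbf 1_{B(a_j,\ve/4)}(y)+O(N^3).
\]
\end{lemma}

\begin{proof}
Each hole has capacity at least $c/N$ in $\Omega$, so $|\phi(a_j)|\le C\sqrt N\|\phi\|_{H^1}$ for $\phi\in V$. Hence $\|\psi_d\|_{H^1}\le CN^{3/2}$. It follows that $|\psi_d|\le CN^2$ in the holes, and by the maximum principle in all of $\Omega$.

Let $U$ be the logarithmic potential with $-\Delta U=(\sigma N-\psi_d)\mathbf 1_\Omega$. Then $\|U\|_{C^{1,1/2}(\overline\Omega)}\le CN^2$, and $\psi_d-U$ is harmonic in $\Omega_\ve$. Gradient estimates at scale $\ve$ prove the assertion outside the discs $B(a_j,\ve/4)$.

Put $s=|y-a_j|$. In the annulus $\rho_j<s<\ve/2$, the function $\psi_d-U-d_j\log s$ is harmonic and is $O(N^2)$. It has zero flux by \eqref{psid}, and on $\partial\omega_j$ it equals a constant minus $U$. Subtract the bounded harmonic extension of these boundary values to the exterior of $\omega_j$. This extension has zero flux, and its gradient is $O(N^2)$ by the rescaled Schauder estimate. The remainder is a series in the functions $(s^n-\rho_j^{2n}s^{-n})e^{\pm in\theta}$, $n\ge1$, and is $O(N^2)$ on $s=\ve/2$. Its gradient is therefore $O(N^2/\ve)$ for $s\le\ve/4$.
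\end{proof}

\end{document}
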